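\documentclass[11pt]{article}

\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\bC{{\mathbf C}}
\def\KK{{\mathbb K}}
\def\FF{{\mathbb F}}
\def\ZZ{{\mathbb Z}}
\def\pp{{\mathfrak p}}
\def\mm{{\mathfrak m}}

\title{Permanents and Additive Bases Modulo Prime Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a power $q$ of a prime $p$ and $2(q-1)$ bases of the space of linear
forms in $n$ variables over a field of characteristic $p$, we prove that
some $(q-1)n$ of these forms have non-zero product modulo the $q$th powers
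of the variables. This extends Keevash's theorem on permanents from primes
to all prime powers. It follows that, in an abelian $p$-group of exponent
$q$, any $2(q-1)$ generating sets contain an additive basis whose length is
the Davenport constant minus one. We also show that the first statement is
false for $q$ bases when $q$ is a large power of $p$. Thus the permanent
conjecture of Alon, Linial and Meshulam fails for prime powers, but holds
for them up to a factor of two.
\end{abstract}

\section{Introduction}\label{intro}

Let $G$ be a finite abelian group and let $(g_e)_{e\in E}$ be a finite
sequence in $G$. The sequence is an {\it additive basis} if every element
of $G$ is the sum of one of its subsequences. In a cyclic group of order
$q$, any $q-1$ generators form an additive basis, and $q-2$ equal
generators do not. The {\it Additive Basis Conjecture} of \citet{JLPT}
predicted that dimension plays no role here: for a prime $p$, a number of
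linear bases of $\FF_p^n$ depending only on $p$ should always make up an
additive basis.

For $p$-groups there is an algebraic problem behind this question. Let
$q_1,\dots,q_n$ be powers of $p$, let $\KK$ be a field of characteristic
$p$, and set
$$
\cB:=\KK[\xi_1,\dots,\xi_n]/(\xi_1^{q_1},\dots,\xi_n^{q_n}),\qquad
d:=\sum_{i=1}^n(q_i-1).
$$
This complete intersection is the group algebra of
$G=\bigoplus_i\ZZ/q_i\ZZ$, and its last non-zero graded piece $\cB_d$ has
dimension one. Each $g_e$ determines a linear form $\ell_e\in\cB_1$. If the
product of $d$ of these forms is non-zero, then the corresponding $d$ terms
already form an additive basis.

We study the following problem: how many bases of $\cB_1$ must a family
$(\ell_e)_{e\in E}$ contain to guarantee that some squarefree monomial in
the $\ell_e$'s is a basis of $\cB_d$?

When all the $q_i$'s equal $p$, this asks for a non-zero permanent in the
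matrix of the $\ell_e$'s with each row repeated $p-1$ times. \citet{ALM}
showed that $O(p\log n)$ bases suffice, and conjectured that $p$ bases do.
The first bound independent of $n$ is due to \citet{Yu}, who proved that
four bases suffice for $p=3$. Recently \citet{Kee} proved that $2(p-1)$
bases suffice for every prime, which settles the Additive Basis Conjecture;
he also reports a similar proof by Zhou. In characteristic zero a sharp
theorem was obtained by \citet{WY}. For groups of arbitrary exponent $q$,
\citet{LMP} showed that more than $2q\ln\log_2|G|$ generating sets form an
additive basis.

We solve the problem for all prime powers, up to a factor of two. If $q$ is
the largest of the $q_i$'s, then $2(q-1)$ bases always suffice, over any
field of characteristic $p$. This is a special case of a rank criterion
which takes each $q_i$ into account (Theorem \ref{main}). In the other
direction, for every $p$ there is a constant $c_p>1$ such that
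$(c_p-o(1))q$ bases do not suffice as $q=p^k$ grows, already for $n=3$
(Theorem \ref{counter}). The conjecture of \citet{ALM} itself, which is the
case $q=p$, is not decided here.

From \citet{Yu} we take the passage to the algebra of squarefree monomials.
From \citet{Kee} we take the plan of bounding the degree of a common
annihilator by means of a weighted complex depending on parameters, with an
induction over the flats of the configuration. For $q>p$ the argument meets
an obstacle: the $p$th power of every linear form vanishes in that algebra.
One has to use divided powers, whose generators have degrees
$1,p,p^2,\dots$, and no single weight suits all of them. We therefore use
one weight for each degree, and we change the parameters one degree at a
time. The resulting ranges of vanishing are nested in one order in positive
cohomological degrees and in the opposite order in negative ones, and this
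closes the induction.

Section \ref{prelim} relates products of linear forms, divided powers and
subset sums. Section \ref{koszul} introduces the twisted Koszul complexes
that we need, and Section \ref{vanishing} contains the vanishing theorem
and the rank criterion. The consequences for abelian $p$-groups are drawn
in Section \ref{groups}. In Section \ref{perm} we return to permanents and
give the counterexamples.

\section{Preliminary Results}\label{prelim}

Throughout, $\KK$ is a field of characteristic $p>0$. A {\it system}
consists of a finite set $E$, a matrix $(c_{ie})_{1\le i\le n,\,e\in E}$
over $\KK$, and powers $q_i=p^{k_i}$ with $k_i\ge1$. We do not assume that
the rows are independent. Let
$$
\cA_E:=\KK[y_e:e\in E]/(y_e^2:e\in E).
$$
The columns and the rows of the matrix define linear forms
$$
\ell_e:=\sum_{i=1}^n c_{ie}\xi_i\in\cB,\qquad
u_i:=\sum_{e\in E}c_{ie}y_e\in\cA_E.
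$$
For $T\subset E$ we write $\ell^T:=\prod_{e\in T}\ell_e$ and
$y^T:=\prod_{e\in T}y_e$.

The {\it divided powers} of a linear form $u=\sum_e c_ey_e$ are defined by
$\prod_e(1+c_ey_ez)=\sum_{j\ge0}u^{[j]}z^j$. Since $y_e^2=0$, they satisfy
\begin{equation}\label{rules}
(u+v)^{[j]}=\sum_{i=0}^j u^{[i]}v^{[j-i]},\qquad
(cu)^{[j]}=c^ju^{[j]},\qquad
u^{[i]}u^{[j]}=\binom{i+j}{i}u^{[i+j]}.
\end{equation}
If $j=\sum_b j_bp^b$ with $0\le j_b<p$, Lucas' theorem gives
\begin{equation}\label{lucas}
u^{[j]}=\prod_b\frac{(u^{[p^b]})^{j_b}}{j_b!}.
\end{equation}
Note also that every element of $\cA_E$ without constant term has $p$th
power zero.

\begin{proposition}\label{dual}
Let $T\subset E$ have $d$ elements, and let $\kappa_T$ be the coefficient
of $y^T$ in $\prod_i u_i^{[q_i-1]}$. Then
$\ell^T=\kappa_T\prod_i\xi_i^{q_i-1}$ in $\cB$.
\end{proposition}

\begin{proof}
In $\cA_E\otimes\cB$ we have
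$$
\prod_e(1+y_e\ell_e)=\prod_i\prod_e(1+c_{ie}y_e\xi_i)
=\prod_i\sum_j u_i^{[j]}\xi_i^j.
$$
Compare the coefficients of $y^T$.
\end{proof}

The link with subset sums is the group algebra argument of \citet{Ols}.

\begin{proposition}\label{groupalg}
Let $(g_e)_{e\in E}$ be a sequence in $G=\bigoplus_i\ZZ/q_i\ZZ$, and let
$c_{ie}\in\FF_p$ be the residue of the $i$th coordinate of $g_e$. If
$|T|=d$, then for every $g\in G$,
$$
\sum_{T'\subset T,\ \sum_{e\in T'}g_e=g}(-1)^{|T\setminus T'|}=\kappa_T
\qquad\mbox{in }\FF_p.
$$
In particular, if $\ell^T\neq0$ then $(g_e)_{e\in T}$ is an additive basis.
\end{proposition}

\begin{proof}
Identify $\FF_p[G]$ with $\cB$ by sending the $i$th generator to $1+\xi_i$.
Then $[g_e]-1$ equals $\ell_e$ plus terms of higher degree. As $\cB$
vanishes above degree $d$, we get $\prod_{e\in T}([g_e]-1)=\ell^T$.
Moreover $\xi_i^{q_i-1}=\sum_{j<q_i}(1+\xi_i)^j$, so that
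$\prod_i\xi_i^{q_i-1}=\sum_{g\in G}[g]$. Now use Proposition \ref{dual} and
compare the coefficients of $[g]$.
\end{proof}

We attach some numbers to a system. For $b\ge0$ and $F\subset E$, let $n_b$
be the number of indices $i$ with $k_i>b$, and let $r_b(F)$ be the rank of
the submatrix $(c_{ie})_{k_i>b,\,e\in F}$. Set
\begin{equation}\label{defw}
\delta(F):=\sum_{b\ge0}(p^{b+1}-p^b)\,r_b(F),\qquad
w:=\min_{F\subset E}\big(|E\setminus F|+2\delta(F)\big).
\end{equation}
These numbers do not change when the field is extended. Since
$d=\sum_b(p^{b+1}-p^b)n_b$, the choice $F=E$ shows that $w\le2d$.

\section{Twisted Koszul Complexes}\label{koszul}

The complexes of this section come from the standard construction of
cohomology operators over a complete intersection; see \citet{Eis,AB}. We
prove all the properties that we use.

\subsection{The Complexes and Their Weights}

Let $I:=\{(i,b):1\le i\le n,\ 0\le b<k_i\}$. We call $b$ the {\it level} of
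$\nu=(i,b)$, and we set $t_\nu:=u_i^{[p^b]}$. Let $\Lambda$ be the exterior
algebra on symbols $\lambda_\nu$, $\nu\in I$, and let $\partial_\nu$ be the
contraction dual to $\lambda_\nu$. For a module $N$ over
$S:=\KK[\chi_\nu:\nu\in I]$, define
\begin{equation}\label{complex}
\bC(N):=\cA_E\otimes\Lambda\otimes N,\qquad
D:=\sum_{\nu\in I}\big(t_\nu\lambda_\nu+\chi_\nu t_\nu^{p-1}\partial_\nu\big).
\end{equation}
Then $D^2=\sum_\nu\chi_\nu t_\nu^p=0$, and $N\mapsto\bC(N)$ is an exact
functor. For $s\in\KK^I$, we write $\bC(s)$ for the complex in which
$N=\KK$ and $\chi_\nu$ acts as $s_\nu$. Thus $\bC(0)$ is the Koszul complex
of the $t_\nu$'s.

We use a bidegree $(j,m)$, where $j$ is the cohomological degree and $m$
the internal degree. For an integer $a\ge0$, with $Q:=p^{a+1}$, the
{\it $a$-weight} of the bidegree $(j,m)$ is $2m+Qj$. For $\nu$ of level
$b$, the values are as follows:
$$
\begin{array}{c|ccc}
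 & y_e & \lambda_\nu & \chi_\nu\\ \hline
\mbox{bidegree} & (0,1) & (1,-p^b) & (2,-p^{b+1})\\
\mbox{$a$-weight} & 2 & Q-2p^b & 2Q-2p^{b+1}
\end{array}
$$
The operator $D$ has bidegree $(1,0)$, so it raises the $a$-weight by $Q$.
The parameters $\chi_\nu$ of level $a$ have $a$-weight zero. We say that
$s\in\KK^I$ is {\it of level $a$} if its coordinates of all other levels
vanish; then $\bC(s)$ is graded by $a$-weight.

Once $a$ is fixed, ``weight'' means $a$-weight and $Q$ means $p^{a+1}$. A
complex is called {\it $W$-acyclic} if its cohomology vanishes in all
weights smaller than $W$. This property passes from the quotients of a
filtration by graded subcomplexes to the whole complex, provided that the
filtration is finite in each weight.

\subsection{Row Operations}

Divided powers do not depend linearly on the form. Nevertheless, the
parameters transform linearly under row operations.

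\begin{lemma}\label{change}
Let $(g_{il})$ be an invertible $n\times n$ matrix such that $g_{il}=0$
whenever $k_l<k_i$, and let $\bC'$ denote the complexes of the forms
$u'_i:=\sum_lg_{il}u_l$. Let $s'$ be of level $a$, and let $s$ be the
vector of level $a$ given by $s_{l,a}:=\sum_{i:\,k_i>a}g_{il}^Qs'_{i,a}$.
Then there is an isomorphism $\bC'(s')\cong\bC(s)$ preserving $a$-weights.
\end{lemma}

\begin{proof}
Let $R:=\KK[X_\nu:\nu\in I]$, where $X_{i,b}$ has bidegree $(0,p^b)$. It
acts on $\cA_E$ through $X_\nu\mapsto t_\nu$. By (\ref{rules}) and
(\ref{lucas}), $(u_i')^{[p^b]}$ is the image of a homogeneous polynomial
$$
X'_{i,b}=\sum_l g_{il}^{p^b}X_{l,b}
+(\mbox{a polynomial in the variables of level}<b).
$$
Write $X'_\nu=\sum_\mu B_{\nu\mu}X_\mu$ with homogeneous $B_{\nu\mu}\in R$.
The matrix $B$ is block triangular with respect to the levels. Its diagonal
blocks $(g_{il}^{p^b})_{k_i,k_l>b}$ are invertible, and its other entries
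have no constant term. In particular, $B$ is invertible over $R$.

The complex $\bC'(s')$ is obtained by applying $\cA_E\otimes_R-$ to the
exterior algebra over $R$ on symbols $\lambda'_\nu$, with the operator
$$
D'=\sum_\nu X'_\nu\lambda'_\nu+\sum_\nu s'_\nu(X'_\nu)^{p-1}\partial'_\nu.
$$
In the basis $\lambda_\mu:=\sum_\nu B_{\nu\mu}\lambda'_\nu$, whose elements
have the required bidegrees, this operator reads
$D'=\sum_\mu X_\mu\lambda_\mu+\sum_\mu f_\mu\partial_\mu$, with
$f_\mu\in R$ homogeneous of degree $Q-\deg X_\mu$. Computing $(D')^2$ in
both bases, we find
$$
\sum_\mu X_\mu f_\mu=\sum_\nu s'_\nu(X'_\nu)^p=\sum_\mu\tilde s_\mu X_\mu^p,
\qquad\mbox{where }\tilde s_\mu:=\sum_\nu s'_\nu B_{\nu\mu}^p.
$$
The syzygies of the variables are generated by the Koszul ones. Hence there
is an alternating matrix $(\beta_{\mu\nu})$, with $\beta_{\mu\nu}$
homogeneous of degree $Q-\deg X_\mu-\deg X_\nu$, such that
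$$
f_\mu-\tilde s_\mu X_\mu^{p-1}=\sum_\nu\beta_{\mu\nu}X_\nu.
$$
The operator $1+\beta_{\mu\nu}\partial_\mu\partial_\nu$ is invertible,
preserves weights and commutes with all contractions. Conjugation by it
adds $\beta_{\mu\nu}(X_\nu\partial_\mu-X_\mu\partial_\nu)$ to
$\sum_\rho X_\rho\lambda_\rho$. So the product of these operators over all
unordered pairs conjugates
$\sum_\mu(X_\mu\lambda_\mu+\tilde s_\mu X_\mu^{p-1}\partial_\mu)$ into
$D'$. Finally, $\tilde s_\mu$ acts on $\cA_E$ as the scalar $s_\mu$,
because $p$th powers of elements without constant term vanish there.
\end{proof}

\subsection{A Single Linear Form}

The next lemma is the source of the factor two. For $a=0$ it is a form of
\citet[Lemma 2.3]{Kee}.

\begin{lemma}\label{single}
Let $u=\sum_{e\in E}c_ey_e$ with all $c_e\ne0$, and set $t_b:=u^{[p^b]}$.
For every $a\ge0$, the complex
$\cA_E\otimes\Lambda(\lambda_0,\dots,\lambda_a)$ with differential
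\begin{equation}\label{done}
t_0\lambda_0+\dots+t_a\lambda_a+t_a^{p-1}\partial_a
\end{equation}
is $|E|$-acyclic for the $a$-weight.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graded algebra with basis $\gamma_j$, $j\ge0$, and
product $\gamma_i\gamma_j=\binom{i+j}{i}\gamma_{i+j}$. It acts on $\cA_E$
through $\gamma_j\mapsto u^{[j]}$, and we also write $t_b$ for
$\gamma_{p^b}$. Let $\Delta_r:=\Gamma/(\gamma_j:j\ge r)$.

We claim that $\cA_E$ has a filtration by graded $\Gamma$-submodules in
which each quotient is some $\Delta_r$, generated in a degree $m$ with
$2m+r-1=|E|$. Indeed, adding a variable replaces a module $M$ by
$M\otimes\Delta_2$, where
$$
\gamma_j(x\otimes1)=\gamma_jx\otimes1+\gamma_{j-1}x\otimes\gamma_1,\qquad
\gamma_j(x\otimes\gamma_1)=\gamma_jx\otimes\gamma_1.
$$
In $\Delta_r\otimes\Delta_2$, the element $1\otimes1$ generates a copy of
$\Delta_{r+1}$, and the quotient is a copy of $\Delta_{r-1}$ generated by
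$1\otimes\gamma_1$. The claim follows by induction on $|E|$.

It is therefore enough to show that the complex defined by (\ref{done}) on
$\Delta_r$ is $(r-1)$-acyclic. Observe that $\lambda_0,\dots,\lambda_a$
have non-negative weights.

First consider, for $1\le c\le p$, the module
$$
\Delta_{cp^a}=\KK[t_0,\dots,t_a]/(t_0^p,\dots,t_{a-1}^p,t_a^c).
$$
Its complex is a tensor product of $a+1$ factors. For $b<a$, the cohomology
of the $b$th factor is spanned by $t_b^{p-1}$ and $\lambda_b$, and both
have weight at least $2(p^{b+1}-p^b)$. The last factor is exact if $c=p$.
If $c<p$, its cohomology is spanned by $t_a^{c-1}$ and $\lambda_a$. So the
complex of $\Delta_Q$ is exact, and for $c<p$ the cohomology of the complex
of $\Delta_{cp^a}$ lies in weights at least
\begin{equation}\label{cpa}
\min\{2cp^a-2,\ Q-2\}\ \ge\ (c+1)p^a-2.
\end{equation}
Now we distinguish three cases.

$\bullet$ Suppose that $r<p^a$. Then $t_a$ acts as zero, so the complex is
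the Koszul complex of $t_0,\dots,t_{a-1}$ tensored with
$\Lambda(\lambda_a)$. A term containing some $\lambda_b$ with $b<a$ has
weight at least $p^{a+1}-2p^{a-1}\ge p^a>r$. It remains to see that
$2j\ge r-1$ whenever $\gamma_j$ is killed by $t_0,\dots,t_{a-1}$. Suppose
instead that $2j+1<r$, and let $p^b$ be the largest power of $p$ dividing
$j+1$. Then $b<a$ and $j+p^b<r$, and the $b$th digit of $j$ is not $p-1$.
By Lucas' theorem $t_b\gamma_j\ne0$ in $\Delta_r$, a contradiction.

$\bullet$ Suppose that $cp^a\le r<(c+1)p^a$ with $1\le c<p$. The kernel of
$\Delta_r\to\Delta_{cp^a}$ lies in degrees at least $cp^a$, so its complex
lies in weights at least $2cp^a>r$. The complex of $\Delta_{cp^a}$ is
$(r-1)$-acyclic by (\ref{cpa}).

$\bullet$ Suppose that $r\ge Q$. By Lucas' theorem, as a module over
$\KK[t_0,\dots,t_a]$, $\Delta_r$ is the direct sum of $\Delta_Q$ and a copy
of $\Delta_{r-Q}$ whose degrees are raised by $Q$. The assertion follows by
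induction on $r$.
\end{proof}

\section{Koszul Cohomology and Products of Linear Forms}\label{vanishing}

We now prove a vanishing theorem for the Koszul complex of an arbitrary
system, and deduce from it the criterion announced in the introduction.

\begin{theorem}\label{van}
For every system and every $a\ge0$, the complex $\bC(0)$ is
$(w-\varepsilon_a)$-acyclic for the $a$-weight, where $w$ is defined in
(\ref{defw}) and
$$
\varepsilon_a:=\sum_{b\ge a}n_b\,(2p^{b+1}-p^{a+1}).
$$
\end{theorem}

The proof is by induction on $n$. For $n=0$ we have $w=0$ and
$\bC(0)=\cA_E$, and the statement is clear. In the next two lemmas we fix a
system with $n\ge1$ rows, and we assume that the theorem holds for all
systems with fewer rows, over all fields of characteristic $p$. We write
$$
\varepsilon'_a:=\sum_{b>a}n_b\,(2p^{b+1}-p^{a+1}).
$$

\begin{lemma}\label{fibre}
Suppose that $\KK$ is algebraically closed. Let $s\ne0$ be of level $a$,
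and let $F$ be the set of those $e\in E$ for which
$\sum_{i:\,k_i>a}s_{i,a}c_{ie}^Q=0$. Then $\bC(s)$ is
$(w-\varepsilon'_a-Q\,r_a(F))$-acyclic.
\end{lemma}

\begin{proof}
Define $v\in\KK^n$ by $v_i:=s_{i,a}^{1/Q}$ if $k_i>a$, and $v_i:=0$
otherwise. The variables missing from $\sum_iv_iu_i$ are exactly those
indexed by $F$. Let $U'\subset\KK^n$ be the space of all $x$ such that
$\sum_ix_iu_i$ involves none of these variables, and let $U_b$ be spanned
by the coordinate vectors with $k_i>b$. Two flags of a vector space always
have a common adapted basis. We choose one for the flags $(U_b)_{b\ge0}$
and $\KK v\subset U'$, scaled so that it contains $v$. Suitably ordered,
its vectors are the rows of a matrix as in Lemma \ref{change}, and these
row operations do not change the functions $r_b$. After renumbering, we may
thus assume that, for some $n'\ge1$:
\begin{itemize}
\item $s$ is the coordinate vector indexed by $(1,a)$, and $u_1$ involves
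exactly the variables indexed by $E\setminus F$;
\item $u_1,\dots,u_{n'}$ involve no variable indexed by $F$;
\item the rows of $(c_{ie})_{i>n',\,e\in F}$ are linearly independent.
\end{itemize}
This last matrix, with the same $q_i$'s, is a system with fewer than $n$
rows. We mark its invariants with a bar. We have $\bar n_b=r_b(F)$, and
$\bar\delta(F')=\delta(F')$ for $F'\subset F$. Hence
\begin{equation}\label{subadd}
w\le|E\setminus F|+\bar w.
\end{equation}

Write $D=D_1+D_2$, where $D_1$ is the differential (\ref{done}) of $u_1$.
Then $D_2$ is the sum of the $t_\nu\lambda_\nu$ over
$\nu\notin\{(1,0),\dots,(1,a)\}$. Let $\Lambda_2$ be the exterior algebra
on these $\lambda_\nu$'s, and filter $\bC(s)$ by the degree in $\Lambda_2$.
The first page of the spectral sequence is
\begin{equation}\label{page}
Z\otimes\cA_F\otimes\Lambda_2,
\end{equation}
with the differential induced by $D_2$. Here $Z$ is the cohomology of the
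complex of Lemma \ref{single} for $u_1\in\cA_{E\setminus F}$. It is an
$\cA_{E\setminus F}$-module which lies in weights at least
$|E\setminus F|$. It suffices to prove the assertion for (\ref{page}).

Filter (\ref{page}) by the weight in $Z$. On the quotients, the variables
indexed by $E\setminus F$ act as zero. So the associated graded complex is
$Z\otimes\bar\bC(0)\otimes\Lambda_3$, where $\Lambda_3$ is generated by the
$\lambda_{i,b}\in\Lambda_2$ with $i\le n'$, and the differential is zero on
$Z$ and on $\Lambda_3$. By the inductive hypothesis, the cohomology of
$\bar\bC(0)$ lies in weights at least
$$
\bar w-Q\,r_a(F)-\sum_{b>a}r_b(F)\,(2p^{b+1}-Q).
$$
The generators of $\Lambda_3$ of level at most $a$ have non-negative
weight. For $b>a$ there are $n_b-r_b(F)$ generators of level $b$, each of
weight $Q-2p^b\ge-(2p^{b+1}-Q)$. Adding the three contributions, we see
that all the cohomology lies in weights at least
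$|E\setminus F|+\bar w-\varepsilon'_a-Q\,r_a(F)$. We conclude by
(\ref{subadd}).
\end{proof}

Next we introduce the modules which let us pass from one level to the next.
For $\nu$ of level $b$, let $J_\nu:=\KK[\chi_\nu^{\pm1}]/\KK[\chi_\nu]$,
with its cohomological degrees raised by one. Thus its basis element
$\chi_\nu^{-l}$, $l\ge1$, has bidegree $(1-2l,\,lp^{b+1})$. For $a\ge0$,
set
$$
N_a:=\bigotimes_{\nu\ \mathrm{of\ level}\,<a}\KK[\chi_\nu]\ \otimes
\bigotimes_{\nu\ \mathrm{of\ level}\,\ge a}J_\nu,
$$
and let $H_a^{j,m}$ be the cohomology of $\bC(N_a)$ in bidegree $(j,m)$.

\begin{lemma}\label{compare}
If $2m+p^{a+1}j<w$, then $H_a^{j,m}\cong H_{a+1}^{j,m}$.
\end{lemma}

\begin{proof}
If $n_a=0$ then $N_a=N_{a+1}$, so suppose that $n_a>0$. We use $a$-weights.
Let $P$ be the polynomial ring in the parameters of level $a$, and let
$\mm$ be the ideal that they generate. Write $N_{a+1}=P\otimes N'$. The
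space $N'$ lies in weights at least $\varepsilon'_a$ and has finite
dimension in each weight. Hence the weights of $C:=\bC(N_{a+1})$ are
bounded below, and each weight component is a free $P$-module of finite
rank.

We claim that, in weights smaller than $w$, the cohomology of $C$ is
supported at $\mm$. Otherwise, let $W<w$ be the least weight in which it is
not. Let $\pp\neq\mm$ be a minimal prime of the cohomology in weight $W$,
and let $h$ be its height. The complex $C_\pp$ is $W$-acyclic, and it has a
non-zero class of weight $W$ killed by $\pp$. Let $x$ be the first element
of a regular system of parameters of $P_\pp$. By the long exact sequence of
multiplication by $x$, the complex $C_\pp/xC_\pp$ has the same two
properties, with $W-Q$ in place of $W$. Repeating this $h$ times, we find
that $C\otimes_PL$ has non-zero cohomology in weight $W-hQ$, where $L$ is
an algebraic closure of the residue field of $\pp$.

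Let $s\in L^I$ be the vector of level $a$ given by the images of the
variables of $P$. It is non-zero because $\pp\ne\mm$. Let $F$ be as in
Lemma \ref{fibre}. The prime $\pp$ contains the linear forms
$\sum_{i:\,k_i>a}c_{ie}^Q\chi_{i,a}$, $e\in F$. They span a space of
dimension $r_a(F)$, since the Frobenius map preserves ranks. So
$h\ge r_a(F)$. Now filter $C\otimes_PL$ by the sum of the exponents of the
monomials of $N'$. This filtration is finite in each weight, and its
quotients are sums of copies of $\bC(s)$ with weights raised by at least
$\varepsilon'_a$. By Lemma \ref{fibre}, $C\otimes_PL$ is $(w-hQ)$-acyclic.
This contradicts $W<w$, and the claim is proved.

Let $\check C$ be the \v Cech complex of the variables of $P$, placed in
cohomological degrees $0,\dots,n_a-1$. Its terms are sums of localizations
of $P$ at non-empty products of variables. By the claim,
$C\otimes_P\check C$ is $w$-acyclic. The augmented complex $P\to\check C$,
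with $P$ in degree zero, has cohomology only in degree $n_a$. With our
convention on degrees, this cohomology is the tensor product of the
$J_\nu$'s of level $a$. We obtain an exact sequence
$$
H^{j-1,m}(C\otimes_P\check C)\to H_a^{j,m}\to H_{a+1}^{j,m}
\to H^{j,m}(C\otimes_P\check C),
$$
whose outer terms vanish when $2m+Qj<w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
We begin with the two ends of the sequence of modules $N_b$. For
$k\ge\max_ik_i$ we have $N_k=S$, and so
\begin{equation}\label{top}
H_k^{j,m}=0\quad\mbox{if }j<0.
\end{equation}
In a monomial of $\bC(N_0)$, each index $\nu$ of level $b$ contributes a
non-positive cohomological degree. The contribution is zero only for
$\lambda_\nu\chi_\nu^{-1}$, which has internal degree $p^{b+1}-p^b$.
Therefore
\begin{equation}\label{bottom}
H_0^{j,m}=0\quad\mbox{if }j>0,\mbox{ or if }j=0\mbox{ and }m<d.
\end{equation}

Fix $a$, and let $2m+p^{a+1}j<w$. If $j<0$, then $2m+p^{b+1}j<w$ for all
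$b\ge a$. So Lemma \ref{compare} and (\ref{top}) give $H_a^{j,m}=0$. If
$j\ge0$, the same inequality holds for all $b\le a$, and
$H_a^{j,m}\cong H_0^{j,m}$. This space is zero by (\ref{bottom}), because
$w\le2d$. We have shown that $\bC(N_a)$ is $w$-acyclic for the $a$-weight.

It remains to remove the parameters, which we do one at a time. Let $N$ be
the module reached at some step, with $\bC(N)$ $w$-acyclic, and let $\chi$
be a remaining parameter, of level $b$ and weight $\omega=2Q-2p^{b+1}$.
If $b<a$, then $\chi$ is injective on $N$ and $\omega\ge Q$. In the long
exact sequence, the cohomology of $\bC(N/\chi N)$ in weight $W$ lies
between that of $\bC(N)$ in weights $W$ and $W+Q-\omega$. So
$\bC(N/\chi N)$ is $w$-acyclic. If $b\ge a$, then $\chi$ is surjective on
$N$ and $\omega\le0$. The cohomology of $\bC(\ker\chi)$ in weight $W$ lies
between that of $\bC(N)$ in weights $W-Q+\omega$ and $W$. So
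$\bC(\ker\chi)$ is $w$-acyclic.

At the end we are left with the one-dimensional module spanned by the
product of the $\chi_\nu^{-1}$ of level at least $a$. Its weight is
$\varepsilon_a$, so its complex is $\bC(0)$ with weights raised by
$\varepsilon_a$.
\end{proof}

\begin{remark}
The depth argument in Lemma \ref{compare} is that of the acyclicity lemma
of \citet{PS}. Testing a module in one direction at a time goes back to
\citet{Dad}, and vanishing lines whose slopes are governed by the degrees
of the generators appear in \citet{MW}.
\end{remark}

\begin{corollary}\label{ann}
Let $z\in\cA_E$ be non-zero and homogeneous of degree $m$. If $t_\nu z=0$
for all $\nu\in I$, then $2m\ge w$.
\end{corollary}

\begin{proof}
The element $z$ is a non-zero class of bidegree $(0,m)$ in the cohomology
of $\bC(0)$. Apply Theorem \ref{van} with $a\ge\max_ik_i$, so that
$\varepsilon_a=0$.
\end{proof}

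For $\KK=\FF_p$ and $q_1=\dots=q_n=p$, this is the annihilator theorem of
\citet[Theorem 1.2]{Kee}.

\begin{example}
Let $n=1$ and $u_1=y_1+\dots+y_{2m}$ with $m<q_1$, so that $w=2m$. The
element $z=\prod_{i=1}^m(y_{2i-1}-y_{2i})$ is killed by every $u_1^{[j]}$
with $j>0$. Hence Corollary \ref{ann} is sharp for every prime power.
\end{example}

We can now prove our main result.

\begin{theorem}\label{main}
Suppose that $|E\setminus F|\ge2(d-\delta(F))$ for every $F\subset E$. Then
there is a set $T\subset E$ of $d$ elements such that $\ell^T\ne0$ in
$\cB$. The hypothesis holds if $(\ell_e)_{e\in E}$ contains $2(q-1)$
disjoint bases of $\cB_1$, where $q=\max_iq_i$.
\end{theorem}

\begin{proof}
The hypothesis says that $w=2d$. Let $z$ be a non-zero monomial in the
$t_\nu$'s of largest possible degree in $\cA_E$. It is killed by every
$t_\nu$, so its degree is at least $d$ by Corollary \ref{ann}. Since
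$t_\nu^p=0$, this forces $z=\prod_\nu t_\nu^{p-1}$. By (\ref{lucas}),
$\prod_iu_i^{[q_i-1]}\ne0$, and Proposition \ref{dual} provides $T$.

For the second assertion, each basis has at least $n-r_0(F)$ elements
outside $F$. The number $n_b-r_b(F)$ is the dimension of the space of
relations among the rows with $k_i>b$, restricted to $F$. It is therefore
at most $n-r_0(F)$, and it is zero if $p^b\ge q$. Hence
$d-\delta(F)\le(q-1)(n-r_0(F))$.
\end{proof}

\section{Additive Bases of Abelian $p$-Groups}\label{groups}

In this section we translate Theorem \ref{main} into the language of
subgroups. For $G=\bigoplus_i\ZZ/p^{k_i}\ZZ$, write
$d(G):=\sum_i(p^{k_i}-1)$. By \citet{Ols}, $d(G)+1$ is the Davenport
constant of $G$. Set
$$
\sigma(G):=\sum_{b\ge0}(p^{b+1}-p^b)\log_p|p^bG|
=\sum_i\sum_{b=1}^{k_i}(p^b-1).
$$
The second expression shows that
$d(G)\le\sigma(G)\le\frac{p}{p-1}\,d(G)$.

\begin{theorem}\label{additive}
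Let $G$ be a finite abelian $p$-group of exponent $q$, and let
$(g_e)_{e\in E}$ be a sequence in $G$ satisfying one of the following
conditions:
\begin{enumerate}
\item It contains $2(q-1)$ disjoint subsequences, each generating $G$.
\item For every subgroup $H\supset pG$, at least $2(\sigma(G)-\sigma(H))$
of its terms lie outside $H$.
\end{enumerate}
Then it contains an additive basis of length $d(G)$. This basis can be
chosen so that the number of its subsequences of even length with sum $g$,
minus the number of those of odd length, has the same non-zero residue
modulo $p$ for all $g\in G$.
\end{theorem}

\begin{proof}
Consider the system of Proposition \ref{groupalg}. By that proposition, it
suffices to check the hypothesis of Theorem \ref{main}. Under the first
condition this is clear, as a generating sequence contains a basis of
$G/pG$.

Assume the second condition. Given $F\subset E$, let $H$ be generated by
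$pG$ and the $g_e$ with $e\in F$. The space $p^bG/p^{b+1}G$ has dimension
$n_b$, and its subspace $p^bH/p^{b+1}G$ is spanned by the vectors
$(c_{ie})_{k_i>b}$, $e\in F$. So $\log_p[p^bG:p^bH]=n_b-r_b(F)$, and
$\sigma(G)-\sigma(H)=d-\delta(F)$. Every term outside $H$ is indexed by
$E\setminus F$, which gives the required inequality.
\end{proof}

\begin{example}
Take $t$ copies of each standard generator of $G$. An additive basis must
contain at least $p^{k_i}-1$ copies of the $i$th one. So the length $d(G)$
in Theorem \ref{additive} is the best possible, and at least $q-1$
generating sets are needed.
\end{example}

The second condition allows us to treat arbitrary sequences.

\begin{corollary}
Every finite sequence in a finite abelian $p$-group $G$ has a subsequence
of length at most $2\sigma(G)$ with the same set of subsequence sums.
\end{corollary}

\begin{proof}
We argue by induction on $|G|$. We may assume that all terms are non-zero
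and that there are more than $2\sigma(G)$ of them. Let $K$ be minimal among
the non-trivial subgroups containing at least $2\sigma(K)$ terms. Each
proper subgroup $H$ of $K$ contains at most $2\sigma(H)$ terms. By Theorem
\ref{additive}, some $d(K)$ terms form an additive basis of $K$. The set of
sums of the whole sequence is then the inverse image of the set of sums, in
$G/K$, of the terms outside $K$. By induction, $2\sigma(G/K)$ of those
terms suffice. Finally, $|p^bK|\,|p^b(G/K)|\le|p^bG|$ for all $b$, so
$d(K)+2\sigma(G/K)\le2\sigma(K)+2\sigma(G/K)\le2\sigma(G)$.
\end{proof}

\section{A Comparison with the Permanent Conjecture}\label{perm}

In this section all the $q_i$'s equal $q$. Let $M=(c_{ie})$ be a matrix of
integers. For a set $T$ of $(q-1)n$ columns, let $M_T^{[q-1]}$ be the
square matrix formed by these columns, with each row repeated $q-1$ times.
Its permanent is $((q-1)!)^n$ times the coefficient of
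$\prod_i\xi_i^{q-1}$ in $\prod_{e\in T}\sum_ic_{ie}\xi_i$. So Theorem
\ref{main} has the following consequence.

\begin{corollary}\label{permcor}
Let $M$ consist of $2(q-1)$ square integer matrices of order $n$, placed
side by side, whose determinants are prime to $p$. Then, for some $T$, the
permanent of $M_T^{[q-1]}$ is $((q-1)!)^n$ times an integer prime to $p$.
\end{corollary}

For $q=p$ this is due to \citet[Corollary 1.3]{Kee}, and
\citet[Conjecture 4.3]{ALM} predict that $p$ matrices are enough. The
natural extension of this prediction is that $q$ matrices are enough for
every prime power $q$. It agrees with characteristic zero: it follows from
\citet[Theorem 1.2]{WY} that $q$ invertible matrices always give a non-zero
permanent. We end by showing that this extension is false for every $p$.

\begin{theorem}\label{counter}
Let $q=p^k$ with $k\ge2$, and set
$$
m:=\left\lfloor\frac{3(q-1)-q/p^2}{3(p^2+p)}\right\rfloor,\qquad
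t:=m\,(p^2+p+1).
$$
There are $t$ bases of the space of linear forms in
$\FF_p[\xi_1,\xi_2,\xi_3]$ such that the product of any $3(q-1)$ of their
$3t$ members lies in $(\xi_1^q,\xi_2^q,\xi_3^q)$. As $k\to\infty$,
$$
\frac tq\ \longrightarrow\ c_p:=1+\frac{2p^2-p-1}{3p^3(p+1)}\ >\ 1.
$$
\end{theorem}

\begin{proof}
Identify the space of linear forms with $\FF_{p^3}$, and let $\theta$
generate the multiplicative group of this field. The triples
$\{\theta^i,\theta^{i+1},\theta^{i+2}\}$, $0\le i\le p^2+p$, are bases.
Together they contain three members of each of the $p^2+p+1$ classes of
proportional non-zero forms. We take $m$ copies of each triple.

A choice of $3(q-1)$ members omits $3t-3(q-1)$ of them. Hence, in each
class, it retains at least
$$
3m-3t+3(q-1)=3(q-1)-3m(p^2+p)\ \ge\ q/p^2
$$
members. Their product is thus divisible by $\Theta^{q/p^2}$, where
$\Theta$ is the product of one form from each class. By the identity of
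\citet{Moo}, $\Theta$ is a scalar multiple of
$$
\det\begin{pmatrix}
\xi_1&\xi_2&\xi_3\\
\xi_1^p&\xi_2^p&\xi_3^p\\
\xi_1^{p^2}&\xi_2^{p^2}&\xi_3^{p^2}
\end{pmatrix}.
$$
So $\Theta\in(\xi_1^{p^2},\xi_2^{p^2},\xi_3^{p^2})$. Since $q/p^2$ is a
power of $p$, we get $\Theta^{q/p^2}\in(\xi_1^q,\xi_2^q,\xi_3^q)$. The
limit of $t/q$ is $(3-p^{-2})(p^2+p+1)/(3p^2+3p)$, which equals $c_p$.
\end{proof}

\begin{example}
For $q=128$ we have $m=19$, and we obtain $133$ bases of $\FF_2^3$ for
which the conclusion of Theorem \ref{main} fails. Any $254$ bases of
$\FF_2^n$ satisfy it, whatever $n$ is.
\end{example}

For fixed $p$, the least number of bases which guarantees the conclusion of
Theorem \ref{main} in all dimensions therefore lies between $(c_p-o(1))q$
and $2(q-1)$. The examples require $q\ge p^2$, and they concern products of
linear forms only. They contradict neither the conjecture of \citet{ALM}
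for primes nor the possibility that $q$ generating sets always form an
additive basis.

\end{document}
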